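# Strongly chiral active particles in a slit: grazing collisions, wall population and counter-currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of independent chiral active particles in a slit when the angular velocity $\Omega$ and the wall stiffness $k$ are both large, for Ornstein-Uhlenbeck and for constant-speed propulsion. The fraction of particles at a wall is $\Omega^{-7/4}$ times a function of $k/\Omega^{5/4}$. It decays as $\Omega^{-7/4}$ at impenetrable walls, and as $k^{-3/5}\Omega^{-1}$ when penetration dominates. The $1/\Omega$ law seen in earlier simulations is therefore an effect of wall softness. We also obtain the limiting density and current profiles. For Ornstein-Uhlenbeck propulsion the density overshoots its bulk value and the surface current reverses away from the wall. All results follow from the equations of motion without a closure approximation.

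## 1 Introduction

A swimmer that meets a boundary keeps pushing until its propulsion turns away, and so active particles gather at walls [1]. Many swimmers are also chiral and move along circles [2]. Rotation shortens their visits to a wall and produces currents along it.

Caprini and Marconi [3] introduced the chiral active Ornstein-Uhlenbeck particle (CAOUP) to study these effects, and solved it in harmonic potentials. For a slit, with a force-free region between stiff walls, they combined simulations with two approximate arguments. A residence time $\pi/2\Omega$ suggested a wall population $n_w\propto1/\Omega$, with no role for the stiffness. An effective viscosity gave a monotonic, hyperbolic-sine current, whose decay length was then adjusted to the data.

Later work has treated radial and elliptic traps [4], and has related the pressure and the integrated edge current to bulk quantities [5,6]. Edwards et al. [7] explained the mean current of the chiral active Brownian particle (CABP) in terms of bulk orbits. With thermal noise, strongly chiral particles are known to approach passive ones [8,9]. Hard-wall steady states have also been mapped onto first-passage problems [10,11]. To our knowledge, neither the law by which the walls empty nor the CAOUP profiles in a slit have been derived from the dynamics.

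Here we derive both at strong chirality. We borrow guiding-centre averaging from plasma physics [12], and use perturbed test functions [13] in the weak form of the stationary equation [14].

Sec. 2 defines the models. Sec. 3 obtains the profiles, and Sec. 4 derives our main result, Eq. (14), for the wall population. Sec. 5 concludes. The appendices prove the estimates that justify the limits.

## 2 Planar chiral motion in a slit

As in Ref. [3], we neglect thermal noise and interactions. The CAOUP obeys

$$
\dot{\mathbf x}=\mathbf u+\frac k\gamma\,[x_--(x-2L)_+]\,\hat{\mathbf x},\qquad
\dot{\mathbf u}=-\frac{\mathbf u}{\tau}+\Omega\,\hat{\mathbf z}\times\mathbf u+\frac{\sqrt{2D_a}}{\tau}\boldsymbol\eta. \tag{1}
$$

Here $x_\pm=\max(\pm x,0)$, $\boldsymbol\eta$ is unit white noise and $\Omega>0$. We set $v_0^2=D_a/\tau$. In the CABP, $|\mathbf u|=v_0$, and the direction of $\mathbf u$ rotates at rate $\Omega$ and diffuses with coefficient $1/\tau$.

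We measure time in units of $\tau$, $\mathbf u$ in units of $v_0$, and length in units of the orbit radius $R=v_0/\Omega$. With

$$\omega=\Omega\tau,\qquad \kappa=k\tau/\gamma,\qquad W=2L/R,$$

the transverse motion becomes

$$
\dot x=\omega u_x+f-\tilde f,\qquad f=\kappa x_-,\qquad \tilde f=\kappa(x-W)_+ . \tag{2}
$$

For impenetrable walls, $\kappa=\infty$, the forces are $f=\omega(u_x)_-\mathbf 1_{x=0}$ and $\tilde f=\omega(u_x)_+\mathbf 1_{x=W}$. The wall population $n_w$ is the stationary probability that $x\le0$.

Throughout, *the limit* means $\omega\to\infty$ and $\kappa\to\infty$ at arbitrary relative rates, with $\kappa=\infty$ allowed. The ratio $L/v_0\tau$ is fixed, so $W\propto\omega$. The letters $C,c$ denote positive constants independent of $\omega$ and $\kappa$.

### 2.1 Orbit variables

Write $\mathbf u=r(\sin\theta,-\cos\theta)$ and define

$$X=x-u_y,\qquad Z=X-r=x-r(1-\cos\theta).$$

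The instantaneous orbit has radius $r$ and centre $X$. Its leftmost point $Z$ is reached at $\theta=0$. In these variables the generator is

$$
\mathcal L=\omega\,\partial_\theta+(f-\tilde f)\,\partial_Z+\mathcal S, \tag{3}
$$

$$
\mathcal S=(r^{-1}\partial_\theta-\sin\theta\,\partial_Z)^2+\nabla_r^2+(r^{-1}-r)\nabla_r,\qquad
\nabla_r=\partial_r-(1-\cos\theta)\partial_Z. \tag{4}
$$

For the CABP, $r=1$ and the terms containing $\nabla_r$ are absent.

Let $a(\theta)$ be the coefficient of $\partial_Z^2$ in $\mathcal S$, and let a bar denote the average over $\theta$. On functions of $(X,r)$, the average of $\mathcal S$ is $D\partial_X^2+\mathcal L_0$, with the following values.

| Model | $a(\theta)$ | $\bar a$ | $D$ | $\mathcal L_0$ |
|---|---|---|---|---|
| CAOUP | $2(1-\cos\theta)$ | $2$ | $1$ | $\Delta_{\mathbf u}-\mathbf u\cdot\nabla_{\mathbf u}$ |
| CABP | $\sin^2\theta$ | $1/2$ | $1/2$ | $0$ |

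### 2.2 Steady-state averages

We write $\langle\cdot\rangle$ for $W$ times the expectation in any steady state, so that the mean density is one. Our basic tool is

$$\langle\mathcal L\Phi\rangle=0. \tag{5}$$

At a hard wall $f\le\omega r$. At a soft wall, $dx_-/dt\le\omega r-\kappa x_-$ bounds $f/\omega$ by a time average of $r$. Thus $f/\omega$ and $\tilde f/\omega$ have uniformly Gaussian tails. A cutoff then justifies Eq. (5) for the unbounded test functions used below.

These tails also give $\langle e^{-X+r^2/3}\tilde f\rangle\le CW\omega e^{-W}$. We omit the resulting exponentially small terms in $\tilde f$ when studying the left wall.

## 3 Density and current profiles

Appendix A proves that

$$
\langle e^{-X+r^2/3}(1+f)\rangle\le C,\qquad \langle f\rangle\to D,\qquad \langle b-\bar b\rangle=O(1/\omega) \tag{6}
$$

for every smooth, compactly supported $b(X,\mathbf u)$.

Along a subsequence, $\langle\cdot\rangle$ therefore converges to a measure $\mu(dX,d\mathbf u)$ that is uniform in $\theta$. Since $\langle x_-\rangle=\langle f\rangle/\kappa\to0$, this measure lives on $X+u_y\ge0$. By uniformity in $\theta$, it lives on $X\ge r$.

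Likewise, $\langle f\,\cdot\rangle$ converges to a measure $\Lambda(dX,dr)$ of mass $D$ on $X\le r$. For smooth, compactly supported $\Phi(X,r)$, Eq. (5) gives

$$\int(D\partial_X^2+\mathcal L_0)\Phi\,d\mu+\int\partial_X\Phi\,d\Lambda=0.$$

In the region $X<r$ this says that $\Lambda$ is independent of $X$. Being finite, it vanishes there. Hence

$$
\int(D\partial_X^2+\mathcal L_0)\Phi\,d\mu+D\int(\partial_X\Phi)(r,r)\,\nu(dr)=0, \tag{7}
$$

where the probability $\nu$ is the force-weighted distribution of orbit radii at the wall. It has no mass at $r=0$, by Eq. (A4).

Choosing $\Phi=\Phi(X)$ shows that the density of orbit centres is $\nu([0,X])$. For the CABP, $\nu=\delta_1$, and this determines $\mu$. For the CAOUP, Appendix B shows that the parameter-free Eq. (7) has only one solution $(\mu,\nu)$. The convergence therefore holds along the whole sequence.

In units of the mean density, the density and the current along the wall converge weakly to

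$$
\rho(x)=\int\delta(x-X-u_y)\,d\mu,\qquad j(x)=\int u_y\,\delta(x-X-u_y)\,d\mu. \tag{8}
$$

### 3.1 Virial pressure

Let $\ell=\int r\,d\nu$. In the virial identity (A3), both wall averages tend to $D\ell$. The mean force per particle on a wall is then, in physical units,

$$
\frac{\gamma D_\Omega}{2L-2\ell R+o(R)},\qquad D_\Omega=\frac{Dv_0^2\tau}{1+\Omega^2\tau^2}. \tag{9}
$$

This is the pressure of an ideal gas excluded from a layer of thickness $\ell R$ at each wall.

### 3.2 Constant speed

For the CABP, the centres fill $X>1$ uniformly. Eq. (8) gives

$$
\rho(x)=\frac{\arccos(1-x)}\pi,\qquad j(x)=-\frac{\sqrt{x(2-x)}}\pi\qquad(0\le x\le2), \tag{10}
$$

with $\rho=1$ and $j=0$ for $x>2$. This is what one expects by counting unperturbed orbits, in the spirit of Ref. [7].

### 3.3 Counter-current of the CAOUP

The Laguerre polynomials satisfy $\mathcal L_0L_n(r^2/2)=-2nL_n(r^2/2)$. Define $\nu_n(\lambda)=\int e^{-\lambda r}L_n(r^2/2)\,d\nu$. For $\lambda>1$, Eq. (7) gives

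$$(\lambda^2-2n)\int e^{-\lambda X}L_n(r^2/2)\,d\mu=\lambda\,\nu_n(\lambda).$$

In particular, $\nu_n(\sqrt{2n})=0$ for every $n\ge1$.

The angular average of $e^{-\lambda u_y}$ is [15]

$$I_0(\lambda r)=\sum_{n\ge0}c_n(\lambda)L_n(r^2/2),\qquad c_n(\lambda)=e^{\lambda^2/2}\frac{(-\lambda^2/2)^n}{n!}.$$

This series and its $\lambda$-derivative are dominated by exponentials in $r$, so Eq. (6) allows termwise integration. The Laplace transforms of the profiles are

$$
\hat\rho(\lambda)=\sum_{n\ge0}\frac{\lambda\,c_n(\lambda)\,\nu_n(\lambda)}{\lambda^2-2n},\qquad
\hat j(\lambda)=-\sum_{n\ge0}\frac{\lambda\,c_n'(\lambda)\,\nu_n(\lambda)}{\lambda^2-2n}. \tag{11}
$$

Since $|L_n(r^2/2)|\le e^{r^2/4}$ [15], Eq. (6) shows that the $\nu_n$ are entire and uniformly bounded in vertical strips. Moreover, $\sum|c_n|=e^{(\mathrm{Re}\,\lambda)^2}$ and $c_n'=\lambda(c_n-c_{n-1})$, with $c_{-1}=0$. Both transforms are therefore meromorphic, with at most polynomial growth in vertical strips. Poles can occur only at $\lambda=-\sqrt{2n}$.

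At the origin, $\hat\rho$ has residue $1$ and $\hat j(0)=-1$. The residues at $-\sqrt2$ are proportional to $Q=-\nu_1(-\sqrt2)$. Using $\nu_1(\sqrt2)=0$, we can write

$$
Q=\int\big(e^{2\sqrt2r}-e^4\big)\Big(\frac{r^2}2-1\Big)e^{-\sqrt2r}\,d\nu. \tag{12}
$$

Both brackets change sign at $r=\sqrt2$. Thus $Q>0$ unless $\nu=\delta_{\sqrt2}$, which is excluded by $\nu_2(2)=0$ and $L_2(1)=-1/2$.

Shifting the inversion contour to the left gives

$$
\rho(x)-1\simeq\frac{eQ}{2}\,e^{-\sqrt2x},\qquad j(x)\simeq\sqrt2\,eQ\,e^{-\sqrt2x}\qquad(x\to\infty). \tag{13}
$$

Precisely, after convolution with any smooth window of compact support, the errors are $O(e^{-\lambda x})$ for every $\lambda<2$.

The density thus approaches its bulk value from above. The total current is negative while its tail is positive, so the flow reverses. The decay length is $R/\sqrt2$. By comparison, the viscous closure of Ref. [3] gives a current of one sign near each wall, with decay length $\sqrt{D_\Omega\tau}\simeq R$ before adjustment.

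## 4 Population of the walls

We shall show that, in the limit of Sec. 2,

$$
\boxed{\;n_w=\frac{v_0\tau}{2L}\;\omega^{-7/4}\,\mathcal F(s)\,[1+o(1)],\qquad s=\frac{\kappa}{\omega^{5/4}}\;} \tag{14}
$$

uniformly in $s$. The function $\mathcal F$, given by Eq. (21), is positive and continuous on $(0,\infty]$. It satisfies $\mathcal F(s)\sim C_{\rm soft}\,s^{-3/5}$ as $s\to0$, and $\mathcal F(\infty)=C_{\rm hard}$. The two constants are given in Eqs. (18) and (22).

A rough argument, not used in the derivation, explains the exponents. Noise moves $Z$ by about $\omega^{-1/2}$ per turn, so an orbit overlaps a hard wall by about that amount. Contact then occupies an angle $\omega^{-1/4}$, much less than a quarter turn. Multiplying depth by angle gives $Wn_w\sim\omega^{-3/4}$.

At a soft wall, an overlap $\varepsilon$ produces a mean force $\kappa\varepsilon^{3/2}$. This balances diffusion when $\varepsilon\sim\kappa^{-2/5}$, giving $Wn_w\sim\kappa^{-3/5}$. The two depths coincide at $s\sim1$.

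### 4.1 The contact layer

It suffices to consider sequences along which $s$ has a limit in $[0,\infty]$. Put $\varepsilon=\kappa^{-2/5}$ if this limit is zero, and $\varepsilon=\omega^{-1/2}$ otherwise. Let $\zeta=Z/\varepsilon$, and let $\chi(r)\ge0$ be smooth with compact support in $(0,\infty)$. Appendix C proves four facts.

**(i)** For $1\le A\le1/\varepsilon$, one has $\langle\chi\mathbf 1_{\zeta\le A}\rangle\le CA\varepsilon$ and $\langle\chi\mathbf 1_{\zeta\le-A}\rangle\le C\varepsilon/A$. For fixed $A$ and $\vartheta\ge\sqrt\varepsilon$, the sector $|\theta|\le\vartheta$ contributes $O(\vartheta\varepsilon)$ to the first average.

**(ii)** The quantity $\varepsilon^{-3/2}\langle\mathbf 1_{x\le0}\rangle$ is bounded. States with $\zeta<-A$ or $r\notin[1/A,A]$ contribute $O(A^{-1/2})+o(1)$ to it.

**(iii)** If $g$ is smooth, vanishes at large positive $\zeta$, and has compactly supported $g''$, then

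$$\varepsilon^{-1}\langle a\,g''(\zeta)\chi\rangle+\langle f\,g'(\zeta)\chi\rangle\to0. \tag{15}$$

**(iv)** Let $\psi$ and $\beta$ be smooth and compactly supported. If $b(\theta)$ is a fixed smooth function or equals $\varepsilon^{-1/2}\beta(\theta/\sqrt\varepsilon)$, then

$$\varepsilon^{-1}\langle\psi(\zeta)\chi\,(b-\bar b)\rangle=O\big(1/(\omega\varepsilon^2)\big).$$

By (i), $\varepsilon^{-1}\langle\cdot\rangle$ converges locally, along a subsequence, to a measure $m(d\zeta,dr,d\theta)$. The force acts only where $\zeta\le0$. Taking $g'=-1$ there, Eq. (15) gives the normalization

$$\int a\,g''\chi\,dm=D\int\chi\,d\nu. \tag{16}$$

### 4.2 Soft walls: $s\to0$

Here $\omega\varepsilon^2\to\infty$. By (iv), $m=m_0(d\zeta,dr)\,d\theta/2\pi$. Also by (iv), in the stretched angle $\alpha=\theta/\sqrt\varepsilon$, the measure $\varepsilon^{-3/2}\langle\cdot\rangle$ converges locally to $m_0\,d\alpha/2\pi$.

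We have $x/\varepsilon\to\zeta+r\alpha^2/2$ and $\kappa\varepsilon^{5/2}=1$. For compactly supported $g'$, Eq. (15) therefore becomes

$$
\int(\bar a g''+Fg')\chi\,dm_0=0,\qquad
F=\int\Big(\zeta+\frac{r\alpha^2}2\Big)_-\frac{d\alpha}{2\pi}=\frac{2\sqrt2}{3\pi\sqrt r}\,\zeta_-^{3/2}.
$$

Thus $\bar a\,\partial_\zeta m_0=Fm_0$. With the normalization (16),

$$
m_0=\frac D{\bar a}\,e^{-B\zeta_-^{5/2}}\,d\zeta\,\nu(dr),\qquad B=\frac{4\sqrt2}{15\pi\bar a\sqrt r}. \tag{17}
$$

Contact corresponds to $|\alpha|\le\sqrt{2\zeta_-/r}$, and (ii) lets us integrate over this whole region. Using $\int_0^\infty z^{1/2}e^{-Bz^{5/2}}dz=\frac25\Gamma(\frac35)B^{-3/5}$, we find

$$
\kappa^{3/5}Wn_w\to C_{\rm soft}=\frac32\,\Gamma\!\Big(\frac35\Big)D\left(\frac{4\sqrt2}{15\pi\bar a}\right)^{2/5}\int r^{-1/5}d\nu. \tag{18}
$$

For the CABP, $C_{\rm soft}=\frac34\Gamma(\frac35)\big(\frac{8\sqrt2}{15\pi}\big)^{2/5}\approx0.63$.

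### 4.3 Grazing collisions: $0<s\le\infty$

Now $\varepsilon=\omega^{-1/2}$, and single collisions must be resolved. We write $s$ also for its limit.

*Motion during one turn.* Over a time $2\pi/\omega$, the vector $\mathbf u$ differs from a rigid rotation by less than $\omega^{-1/3}=o(\sqrt\varepsilon)$, except with probability smaller than any power of $1/\omega$. We may discard that event, because all our weights are polynomial in $\omega$. For $r$ in a compact subset of $(0,\infty)$, the radius is then frozen, $\theta$ advances uniformly, and the particle cannot visit both walls.

Apart from the wall force, $\zeta$ changes by a vanishing drift and by a martingale with quadratic variation $2a(\theta)\,\omega\,dt$. This martingale has Gaussian tails. Its quadratic variation becomes deterministic, so it converges to a Gaussian process with variance $\sigma^2=4\pi\bar a$ per turn.

*One collision.* Let $\alpha$ now denote the time from the passage through $\theta=0$, in units of $\sqrt\varepsilon/\omega$. Since the wall can only raise $\zeta$, the values of $\alpha$ at which contact occurs are bounded in probability. For bounded $\alpha$, Eq. (2) reads

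$$
\frac{d\xi}{d\alpha}=r\alpha+o(1)+\kappa\omega^{-5/4}\,\xi_-,\qquad \xi=\frac x\varepsilon=\zeta+\frac{r\alpha^2}2+o(1).
$$

Suppose that $\zeta$ has incoming value $z<0$. In the limit, contact starts at $\alpha_0=-\sqrt{2|z|/r}$. During contact, $\xi=r\int_{\alpha_0}^\alpha\alpha'e^{-s(\alpha-\alpha')}d\alpha'$. Contact therefore ends at the root $\alpha_1\in(0,1/s)$ of

$$(1-s\alpha_1)e^{s\alpha_1}=(1-s\alpha_0)e^{s\alpha_0}.$$

For finite $s$, both crossings are transversal and hence stable under the $o(1)$ terms. For $s=\infty$ the penetration tends to zero, so the particle leaves when the drive changes sign, and $\alpha_1=0$.

The duration of contact and the outgoing value of $\zeta$ are

$$T(z)=\alpha_1-\alpha_0,\qquad K(z)=-r\alpha_1^2/2. \tag{19}$$

For $z\ge0$ we set $T=0$ and $K(z)=z$.

In the limiting process, then, $\zeta$ diffuses between passages through $\theta=0$ and jumps to $K(\zeta)$ at each passage. Convergence is locally uniform in the initial state, provided neither the initial nor the final phase is zero.

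*Invariance of $m$.* Let $\Psi$ be continuous with compact support. By stationarity, we can express $\varepsilon^{-1}\langle\Psi\rangle$ as an average over the state at most one turn earlier. The initial states not covered by the convergence above are controlled by (i):

- States with $\zeta<-A$ have weight $O(1/A)$.
- States with $\zeta\in[A,2A]$ and $Z\le1$ have weight $O(A)$. They reach the wall or the support of $\Psi$ with probability $O(e^{-cA^2})$.
- States with $Z>1$ do so with probability $O(e^{-c\omega})$.
- The phase $\theta=0$ carries no $m$-mass.

Hence $m$ is invariant for the limiting process over a full turn. It is also invariant over all fractions of a turn, except possibly countably many corresponding to atoms in $\theta$.

*Identification of $m$.* Successive incoming values form the Markov chain

$$z\ \longmapsto\ K(z)+\sigma\mathcal N, \tag{20}$$

where $\mathcal N$ is a standard normal variable. The chain returns to $z\le0$ with probability one. On that set $K$ is bounded, so the transition densities share a positive lower bound. The chain is therefore Harris recurrent, and has an invariant measure $p=p_{r,s}$ that is unique up to a factor [16].

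Let $p_\theta$ be $p$ propagated through the collision and up to phase $\theta$, so that $p_{2\pi}=p$. Invariance over a full turn makes $m$ proportional to $p_\theta$ at given $(r,\theta)$. Invariance over fractions of a turn makes the factor uniform in $\theta$. Thus

$$m=w(dr)\,p_\theta(d\zeta)\,\frac{d\theta}{2\pi}.$$

To fix $w$, take $g$ as in Eq. (16). Since $\partial_\theta p_\theta=a\,\partial_\zeta^2p_\theta$,

$$\int_0^{2\pi}\!d\theta\,a\int g''dp_\theta=\int(g-g\circ K)\,dp=\int(K-z)\,dp.$$

These integrals converge by (i) and because $K$ is bounded below. Eq. (16) now gives

$$w(dr)\int(K-z)\,dp=2\pi D\,\nu(dr).$$

*The population.* Write $\langle\mathbf 1_{x\le0}\rangle$ as a time average over one turn, first with compactly supported cutoffs in $\zeta$ and $r$. The rescaled contact time is then bounded, so the limit can be taken exactly as for $\Psi$. We remove the cutoffs using (ii).

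A collision occupies a fraction $\sqrt\varepsilon\,T/2\pi$ of the turn. Therefore $\varepsilon^{-3/2}Wn_w\to\frac1{2\pi}\int w(dr)\int T\,dp$, that is,

$$
\omega^{3/4}Wn_w\to\mathcal F(s)=D\int\nu(dr)\,\frac{\int T\,dp_{r,s}}{\int(K-z)\,dp_{r,s}}. \tag{21}
$$

This number is positive, and it is finite by (ii).

Eqs. (18) and (21) hold along every admissible sequence. Given any convergent sequence $s_n$, choose $\omega_n\to\infty$ so fast that $\kappa_n\ge n$ and Eq. (21) holds at $s_n$ with relative error below $1/n$. Applying Eq. (18) or (21) along this sequence shows that $\mathcal F$ is continuous on $(0,\infty]$ and that $s^{3/5}\mathcal F(s)\to C_{\rm soft}$ as $s\to0$. Compactness of $[0,\infty]$ then gives the uniform law (14).

### 4.4 Impenetrable walls

For $s=\infty$ we have $K(z)=z_+$ and $T=\sqrt{2z_-/r}$. Eq. (20) is then Lindley's recursion [17].

The chain restarts from zero after every collision. Hence $p$, restricted to $z<0$, is proportional to the law of $-\sigma H$, where $H$ is the first positive value of a standard Gaussian random walk $S_n$. The classical ladder-height formulas [18] state that

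$$\mathbb EH=\frac1{\sqrt2},\qquad 1-\mathbb Ee^{-tH}=\exp\Big(-\sum_{n\ge1}\frac1n\,\mathbb E[e^{-tS_n};S_n>0]\Big).$$

Eq. (21) therefore yields

$$
C_{\rm hard}=\frac{2D\,\mathbb E\sqrt H}{(4\pi\bar a)^{1/4}}\int r^{-1/2}d\nu, \tag{22}
$$

$$
\mathbb E\sqrt H=\frac1{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\exp\Big[-\sum_{n\ge1}\frac{e^{nt^2/2}}{2n}\,\mathrm{erfc}\Big(t\sqrt{\tfrac n2}\Big)\Big].
$$

For the CABP, $C_{\rm hard}=(2\pi)^{-1/4}\,\mathbb E\sqrt H$.

In physical units, the two ends of Eq. (14) are

$$
n_w\simeq\frac{v_0\tau}{2L}\times
\begin{cases}
C_{\rm hard}\,(\Omega\tau)^{-7/4}, & 1\ll\Omega\tau\ll(k\tau/\gamma)^{4/5},\\[4pt]
C_{\rm soft}\,(k\tau/\gamma)^{-3/5}\,(\Omega\tau)^{-1}, & 1\ll(k\tau/\gamma)^{4/5}\ll\Omega\tau.
\end{cases} \tag{23}
$$

The second line recovers the exponent of Ref. [3], with a coefficient that vanishes as the wall hardens. The simulations reported there used $k\tau/\gamma=10$ and $100$, for which $(k\tau/\gamma)^{4/5}\approx6$ and $40$. These values leave little room for the first regime.

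## 5 Conclusions

We have derived the law by which strong chirality empties the walls of a slit, across the whole crossover from penetrable to impenetrable walls. The exponents are the same for both models of propulsion, and arise because diffusing orbits only graze the boundary. The profiles do distinguish the models: fluctuations of the orbit radius give the CAOUP a density overshoot and a counter-current, both absent from the limiting CABP profiles.

The results are asymptotic, and we have not estimated the rate of convergence. The CABP constants are explicit. The CAOUP constants involve averages over $\nu$, which Eq. (7) determines uniquely but for which we have no closed form. Eq. (14) could be tested by plotting $\omega^{7/4}n_w$ against $\kappa/\omega^{5/4}$. Thermal noise, curved walls and interactions remain to be included.

## Appendix A: Bounds on the scale of the orbit

Let $N=\langle e^{-X}\rangle$. For the CAOUP and a radial function $V(\mathbf u)$,

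$$
\mathcal L(e^{-X}V)=e^{-X}\big[\mathcal L_0V+2\partial_{u_y}V+(1-u_y-f+\tilde f)V\big]. \tag{A1}
$$

For $V=e^{r^2/3}$, the bracket equals $(\frac73+\frac{u_y}3-\frac{2r^2}9-f+\tilde f)V$. Eq. (5) gives

$$\langle e^{-X+r^2/3}(1+f)\rangle\le CN+o(1). \tag{A2}$$

For the CABP, the same bound follows from $\Phi=e^{-X}$.

*Angular averaging.* Suppose that $b(X,\mathbf u)$ and its derivatives are bounded by $e^{-X}$ times a polynomial in $r$. The function

$$\Phi=\frac1{2\pi}\int_0^{2\pi}t\,b(X,r,\theta+t)\,dt$$

obeys the same bounds and satisfies $\partial_\theta\Phi=b-\bar b$. Eqs. (5) and (A2) give $\langle b-\bar b\rangle=O((N+1)/\omega)$.

*Bound on $N$.* If $X<-A$, then either $r>A/2$ or $f\ge\kappa A/2$. By (A2), this region contributes at most $N/2+o(1)$ to $N$ for a large fixed $A$.

Next take $\Phi=g(X)=\ln(1+e^{-X})$. Since $|g'|\le1$, angular averaging gives

$$D\langle g''\rangle\le\langle f\rangle+O((N+1)/\omega).$$

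On $X\ge-A$ we have $g''\ge ce^{-X}$. Hence $N\le C\langle f\rangle+o(1)$.

*Virial identity.* Let $M=X+(\omega u_x+u_y)/(1+\omega^2)$. This is the position shifted by the active impulse used in Ref. [6]. It satisfies $\mathcal LM=f-\tilde f$, so $\langle f\rangle=\langle\tilde f\rangle$. Applying Eq. (5) to $M^2/2$ gives

$$
\langle f\rangle=\frac{D\omega^2}{1+\omega^2}+\frac{\langle Mf\rangle+\langle(W-M)\tilde f\rangle}{W}. \tag{A3}
$$

Where $f>0$ we have $|M|\le2r+e^{-X}$. Thus $|\langle Mf\rangle|\le C\langle f\rangle+o(1)$. The same estimate holds at the right wall, after rotating the slit by $\pi$. Therefore $\langle f\rangle\to D$ and $N\le C$, which proves Eq. (6).

*Small orbits of the CAOUP.* Put $\varrho=\sqrt{r^2+q^2}$, with $1/\omega\le q\le1$. Then $1/\varrho\le\Delta\varrho\le2/\varrho$ and $\Delta\ln\varrho=2q^2/\varrho^4$.

Taking $V=\varrho$ in (A1) gives $\langle e^{-X}/\varrho\rangle\le C$. Taking next $V=\varrho-\ln\varrho>0$ gives $\langle e^{-X}(2q^2/\varrho^4+Vf)\rangle\le C$. Consequently,

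$$
\langle e^{-X}\mathbf 1_{r\le q}\rangle\le Cq^2,\qquad \langle f\,\mathbf 1_{r\le q}\rangle\le\frac C{1+|\ln q|}. \tag{A4}
$$

## Appendix B: Uniqueness of the CAOUP profile

Let $(\mu,\nu)$ solve Eq. (7). Here $\mu$ is locally finite, uniform in $\theta$ and supported in the cone $X\ge r$, and $\nu$ is a probability with finite second moment.

Let $\varphi(\mathbf u)$ be the standard Gaussian density. As in Siegmund duality [10], we pass to the cumulative distribution $h\ge0$ defined by $h\varphi=\int_{-\infty}^X\mu$. Eq. (7) says that $(\partial_X^2+\mathcal L_0)h$ is a nonnegative measure carried by the surface $X=r$. In particular, $h$ is smooth inside the cone.

*Continuity at the surface.* The function $\tilde h=e^{-r^2/4}h$ satisfies $(\partial_X^2+\Delta_{\mathbf u})\tilde h\ge-\tilde h$. With an auxiliary coordinate $t$, the function $e^t\tilde h$ is thus subharmonic in four dimensions. It has an upper semicontinuous version equal to the limit of its averages over small balls.

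At a point of the surface, at least half of each ball lies outside the convex cone, where $h=0$. Hence $h\le h/2$ at that point. So $h$ vanishes on the surface and is continuous there.

*Behaviour at large $X$.* Put $h_0=\int h\varphi\,d\mathbf u$ and $h_2=\int(r^2-2)h\varphi\,d\mathbf u$. Eq. (7) gives

$$h_0''=\nu,\qquad h_2''-2h_2=(X^2-2)\nu.$$

Thus $h_0'\le1$ and $h_0/X\to1$. The function $h_2$ grows at most polynomially, because $r\le X$. Its source is a finite measure, so it is in fact bounded. The measures $X^{-1}h\varphi\,d\mathbf u$ are therefore tight as $X\to\infty$.

By interior elliptic estimates, the functions $h(X+X',\mathbf u)/X$ are locally precompact as $X\to\infty$. Any limit is independent of $X'$, since $\partial_Xh\ge0$ and $h_0'\le1$. It is then a smooth radial function annihilated by $\mathcal L_0$, and hence a constant. Tightness forces this constant to be one. It follows that

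$$\int|h-X|\,\varphi\,d\mathbf u=o(X).$$

*Comparison.* Let $h$ and $h^*$ come from two solutions. For $\delta>0$, the function $(|h-h^*|-\delta)_+$ is a subsolution of $\partial_X^2+\mathcal L_0$ inside the cone and vanishes near its surface. Letting $\delta\to0$ shows that $|h-h^*|$ is a subsolution everywhere.

Consequently, $\int|h-h^*|\varphi\,d\mathbf u$ is convex in $X$. It is nonnegative, vanishes for $X\le0$, and is $o(X)$, so it is identically zero. Thus $\mu$ is unique, and so is $\nu=h_0''$.

## Appendix C: Bounds in the contact layer

For both choices of $\varepsilon$, we have $1/\omega\le\varepsilon^2$ and $1/\kappa\le C\varepsilon^{5/2}$.

Let $q\ge\varepsilon^{4/5}$ be a power of two, with $q=1$ for the CABP. Let $\varepsilon\le\delta\le\min(q,1)$, and write $\langle\cdot\rangle_q=\langle\chi(r/q)\,\cdot\rangle$. The notation $U\lesssim U'$ means $|U|\le Ce^{-cq^2}U'$, uniformly in $q$ and $\delta$. The Gaussian factor absorbs powers of $q$ when $q\ge1$.

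Each bound below holds for every cutoff $\chi$, and is used in later steps with a wider cutoff. From Eqs. (6) and (A4),

$$\langle\mathbf 1_{Z\le C}\rangle_q\lesssim q^2,\qquad\langle f\rangle_q\lesssim1. \tag{C1}$$

*Force balance.* Take $\Phi=\delta\,g(Z/\delta)\chi(r/q)$, with $g$ as in (iii). Since $Z_-\le2r+f/\kappa$, we have $|\Phi|\le C(q+f/\kappa)$. Eqs. (3)–(5) give

$$
\big|\delta^{-1}\langle a g''\rangle_q+\langle fg'\rangle_q\big|
\le C(1+q^2)\left[\frac{\langle\mathbf 1_{Z\le C\delta}\rangle_q}{q}+\frac{\langle f\rangle_q}{\kappa q^2}\right]\lesssim q. \tag{C2}
$$

The last step uses $\kappa q^3\ge c$.

First choose $\delta=\min(q,1)$ and $g'=-1$ on the negative axis; this bounds the force. Then, for general $\delta$, choose $g$ convex with $g''>0$ on $[-C,C]$. We obtain

$$\langle f\rangle_q\lesssim q,\qquad\langle a\,\mathbf 1_{|Z|\le C\delta}\rangle_q\lesssim q\delta. \tag{C3}$$

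*Angular averaging.* Let $b(\theta)$ satisfy

$$\int|b|\,d\theta\le C,\qquad|b\sin\theta|\le C,\qquad|b'|\le Cq/\delta.$$

This includes fixed smooth functions, and normalized bumps around $\theta=0$ of width at least $c\sqrt{\delta/q}$.

Take $\Phi=g(Z/\delta)\chi(r/q)\int_0^\theta(b-\bar b)$, where $g'$ has compact support and $g$ vanishes on the right. By (C3), the force term and the $\partial_Z^2$ term in $\langle\mathcal L\Phi\rangle$ are $\lesssim q/\delta$. Every other term of $\mathcal S\Phi$ is at most $C(1+q^2)/(q\delta)$, on a set of weight $\lesssim q^2$. Dividing by $\omega$ gives

$$\langle g(Z/\delta)(b-\bar b)\rangle_q\lesssim\frac q{\omega\delta}\le\frac{q\varepsilon^2}\delta. \tag{C4}$$

With $q=1$ and $\delta=\varepsilon$, this proves (iv). With $b=a$, it removes the weight $a$ from (C3).

*Deep overlaps.* Choose $0\le g\le1$, equal to one below $-1$ and zero above $-1/2$. Let $b\ge0$ be a bump of mean one and width $c\sqrt{\delta/q}$, narrow enough that $r(1-\cos\theta)\le\delta/4$ on its support.

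Where $gb\ne0$, we have $x\le-\delta/4$. This is impossible at a hard wall, and otherwise implies $f\ge\kappa\delta/4$. Hence

$$\langle gb\rangle_q\le C\sqrt{\frac q\delta}\,\frac{\langle f\rangle_q}{\kappa\delta}\lesssim\frac{q\varepsilon^2}\delta.$$

Together with (C3) and (C4), this gives

$$
\langle\mathbf 1_{Z\le-\delta}\rangle_q\le\langle g\rangle_q\lesssim\frac{q\varepsilon^2}\delta,\qquad\langle\mathbf 1_{Z\le C\delta}\rangle_q\lesssim q\delta. \tag{C5}
$$

Now apply (C4) with a bump of width $\vartheta\ge\sqrt{\delta/q}$. It shows that restricting to $|\theta|\le\vartheta$ improves both bounds in (C5) by a factor $\vartheta$. This proves (i). Inserting (C5) into (C2), with $q=1$ and $\delta=\varepsilon$, proves (iii).

*Particles in contact.* The conditions $x\le0$ and $Z\ge-2\delta$ imply $|\theta|\le C\sqrt{\delta/q}$. Therefore

$$
\langle\mathbf 1_{x\le0,\;Z\ge-\varepsilon}\rangle_q\lesssim q^{1/2}\varepsilon^{3/2},\qquad
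\langle\mathbf 1_{x\le0,\;-2\delta\le Z\le-\delta}\rangle_q\lesssim q^{1/2}\varepsilon^2\delta^{-1/2}.
$$

When $\delta$ is comparable to $\min(q,1)$, Eq. (C5) gives the second bound for the whole region $Z\le-\delta$.

These bounds are summable over dyadic $\delta\ge\varepsilon$ and dyadic $q$, with total $O(\varepsilon^{3/2})$. The terms with $\delta\ge A\varepsilon$ or $q\notin[1/A,A]$ add up to $O(A^{-1/2}\varepsilon^{3/2})$. By (A4), the remaining orbits, with $r\le2\varepsilon^{4/5}$, contribute $O(\varepsilon^{8/5})=o(\varepsilon^{3/2})$. This proves (ii).
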